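# A short proof of Hayasaka's vanishing theorem for multigraded modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayasaka showed that if finitely many specified homogeneous components of a quotient of a Cohen–Macaulay multigraded module vanish, then so do all later ones. We give a short, self-contained proof with the same hypotheses and the same bound. It consists of two lemmas on Koszul complexes and an induction on the spread.

## 1. Introduction

Let $R$ be a Noetherian standard $\mathbb N^r$-graded ring such that $R_0=A$ is local, with maximal ideal $\mathfrak m$ and residue field $k$. Thus $R$ is generated over $A$ by the nonzero components $R_{e_1},\dots,R_{e_r}$, where $e_1,\dots,e_r$ is the standard basis of $\mathbb Z^r$. Vectors are ordered componentwise. Put
$$e=(1,\dots,1),\qquad |n|=n_1+\dots+n_r,\qquad R_{++}=R_eR,\qquad \mathfrak M=\mathfrak mR+\sum_iR_{e_i}R .$$

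Throughout, $M$ is a finitely generated $\mathbb Z^r$-graded $R$-module and $N$ is a graded submodule. Let $X(M)$ be the set of graded primes in the support of $M/\mathfrak mM$ that do not contain $R_{++}$. The *spread* of $M$, introduced by Kirby and Rees [KR], is
$$s(M)=\dim X(M)+1,\qquad\text{where }\dim\emptyset=-1.$$
The *$a$-invariant vector* $a(M)$ has coordinates
$$a^i(M)=\sup\{\,u_i : H^{\dim M}_{\mathfrak M}(M)_u\neq0\,\}.$$

**Theorem A** (Hayasaka [H, Theorem 1.1]). *Suppose that $M$ is Cohen–Macaulay, and let $\ell\ge |a(M)|+s(M)+r-1$. If $[M/N]_n=0$ for all $n\ge a(M)+e$ with $|n|=\ell$, then $[M/N]_n=0$ for all $n\ge a(M)+e$ with $|n|\ge\ell$.*

Our argument also proves the more general statement from which Hayasaka deduces Theorem A.

**Theorem B** ([H, Theorem 4.1]). *Let $b\in\mathbb Z^r$, and suppose that $H^j_{R_{++}}(M)_u=0$ for all $j$ and all $u\ge b$. Let $\ell\ge|b|+s(M)-1$. If $[M/N]_n=0$ for all $n\ge b$ with $|n|=\ell$, then $[M/N]_n=0$ for all $n\ge b$ with $|n|\ge\ell$.*

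### Previous work

Reid, Roberts and Vitulli [RRV] proved that a monomial ideal in $d$ variables is normal if its first $d-1$ powers are integrally closed. Singla [S] replaced $d$ by the analytic spread. Sarkar and Verma [SV] treated products of several zero-dimensional monomial ideals. Theorem A, applied to normalized multi-Rees algebras, extends all three results [H, §5].

The only proof of Theorem A that I know in the literature is Hayasaka's, which builds on [SV]. It has three parts.

1. Vanishing of $H^\bullet_{\mathfrak M}(M)$ is transferred to $H^\bullet_{R_{++}}(M)$. This is quoted from [SV, Proposition 3.2]. The proof there uses a lemma of Hyry [Hy, Lemma 2.3], changes of grading, and a double induction with Mayer–Vietoris sequences.
2. Complete and joint reductions consisting of filter-regular sequences are constructed. This uses a correspondence between primes of $R$ and primes of its diagonal subalgebra [H, §3].
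3. The vanishing of $H^\bullet_{R_{++}}$ is followed along such a sequence [H, §§2, 4].

### What is new

The contribution of this paper is the proof. Fix a sequence $x_i=(x_{i1},\dots,x_{im_i})$ generating the $A$-module $R_{e_i}$. For $b\in\mathbb Z^r$, say that $M$ is **exact from $b$** if, for every $i$ and every $u\ge b$, the Koszul strand
$$0\to M_u\to M_{u+e_i}^{\oplus m_i}\to M_{u+2e_i}^{\oplus\binom{m_i}{2}}\to\cdots\to M_{u+m_ie_i}\to0 \tag{1}$$
is exact. We run the whole argument on this condition, which has two advantages.

- It follows from the Cohen–Macaulay hypothesis by one double complex and Nakayama's lemma (Section 2). The proof of Theorem A therefore needs neither $H^\bullet_{R_{++}}$, nor Hyry's lemma, nor Mayer–Vietoris sequences.
- It makes a general $z\in R_{e_i}$ a true nonzerodivisor in degrees $\ge b$, and $M/zM$ is then exact from $b+e_i$ (Section 3). A direct induction on $s(M)$ thus replaces the theory of filter-regular sequences, diagonal subalgebras, and complete and joint reductions.

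The individual techniques have precedents. Lemma 1 is the standard Koszul–Čech comparison. Chardin and Holanda [CH, §3] use it to study the Koszul homology of the separate blocks $x_i$. Lemma 2 is a Koszul analogue of Hyry's lemma. Induction by general hyperplane sections is classical [M, Lecture 14], and the shift from $b$ to $b+e_i$ also occurs in [SV] and [H].

No result of these works is assumed below. We use only textbook facts about associated primes, dimension, and Koszul and Čech complexes.

## 2. Exactness of the Koszul strands

For a homogeneous element $g\in R$, let $K(g)$ be the complex $R\xrightarrow{\,g\,}R(\deg g)$ in cohomological degrees $0$ and $1$. For a sequence $f=(f_1,\dots,f_p)$ of homogeneous elements and a graded module $L$, put
$$K(f;L)=K(f_1)\otimes\cdots\otimes K(f_p)\otimes L,$$
and denote its cohomology by $H^j(f;L)$.

With this grading, each term of $K(f;L)_u$ is a direct sum of components $L_v$ with $v\ge u$. The complex (1) is $K(x_i;M)_u$. Recall from [BH, §1.6] that the ideal $(f)$ annihilates $H^j(f;L)$, and that there are exact sequences
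$$H^j(f;L)_{u-\deg g}\xrightarrow{\ \pm g\ }H^j(f;L)_u\longrightarrow H^{j+1}(f,g;L)_{u-\deg g}. \tag{2}$$

**Lemma 1.** *Let $I\subseteq(f)$ be a graded ideal and let $u\in\mathbb Z^r$. If $H^j_I(M)_v=0$ for all $j$ and all $v\ge u$, then $K(f;M)_u$ is exact.*

*Proof.* Let $C^\bullet$ be the Čech complex of $M$ on homogeneous generators of $I$. Its cohomology is $H^\bullet_I(M)$, and $C^0=M$. Consider the bounded double complex $K(f;C^\bullet)_u$.

In the Čech direction it consists of direct sums of complexes $C^\bullet_v$ with $v\ge u$. These are exact, so the total complex is exact.

For $q>0$, the module $C^q$ is a direct sum of modules $M[1/h]$ with $h\in I$. Such an $h$ both annihilates $H^j(f;M[1/h])$ and acts invertibly on it. Hence $K(f;C^q)$ is exact for $q>0$, and the total complex has the same cohomology as $K(f;C^0)_u=K(f;M)_u$. ∎

**Lemma 2.** *If $M$ is Cohen–Macaulay, then $M$ is exact from $b=a(M)+e$.*

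*Proof.* Fix $i$. Call a sequence $f$ *good* if $K(f;M)_u$ is exact whenever $u_i\ge b_i$. It suffices to show that $x_i$ is good.

Since $M$ is Cohen–Macaulay, $H^j_{\mathfrak M}(M)=0$ for $j\ne\dim M$. So $H^j_{\mathfrak M}(M)_v=0$ for all $j$ whenever $v_i\ge b_i$. Append to $x_i$ the other sequences $x_t$, $t\neq i$, and generators of $\mathfrak m$. The resulting sequence generates $\mathfrak M$, so it is good by Lemma 1.

We now delete the appended elements one at a time. Each is an element $g\in\mathfrak M$ whose degree has $i$-th coordinate $0$. Suppose that $(f,g)$ is good, fix $j$, and put
$$E=\bigoplus_{u_i\ge b_i}H^j(f;M)_u .$$
This is a graded submodule of $H^j(f;M)$, so it is finitely generated. If $u_i\ge b_i$, then also $(u-\deg g)_i\ge b_i$. The first term of (2) then lies in $E$, and the last term is zero. Thus $E=gE$, and $E=0$ by the graded Nakayama lemma. Hence $f$ is good. ∎

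## 3. Induction on the spread

**Proposition 3.** *Suppose that $M$ is exact from $b$. If $n\ge b$ and $|n|\ge|b|+s(M)$, then*
$$M_n=\sum_{i\,:\,n_i>b_i}R_{e_i}M_{n-e_i}. \tag{3}$$

*Proof.* We may assume that $k$ is infinite. Indeed, the faithfully flat extension $A\to A[T]_{\mathfrak mA[T]}$ affects neither the exactness of (1) nor the validity of (3). It also preserves $s(M)$, because $X(M)$ is the support of the sheaf defined by $M/\mathfrak mM$ on a product of projective spaces over $k$, and its dimension is unchanged by field extension.

*Choice of linear forms.* Put $M_{\ge b}=\bigoplus_{u\ge b}M_u$. Let $\mathcal P$ consist of the associated primes of $M_{\ge b}$ and the minimal members of $X(M)$. The latter are minimal primes of $M/\mathfrak mM$, since minimal primes of a graded module are graded. So $\mathcal P$ is finite.

No $P\in\mathcal P$ contains any $R_{e_i}$. For the associated primes, this holds because the map out of $M_u$ in (1) is injective for $u\ge b$. For members of $X(M)$, it holds because $R_{++}\subseteq R_{e_i}R$.

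By Nakayama's lemma, each $P\cap R_{e_i}$ therefore maps to a proper subspace of $R_{e_i}/\mathfrak mR_{e_i}$. As $k$ is infinite, for each $i$ we can choose $z_i\in R_{e_i}$ outside every $P\in\mathcal P$. In particular, $z_i$ is a nonzerodivisor on $M_{\ge b}$.

We now induct on $s=s(M)$, for all $M$ and $b$ at once.

*The case $s=0$.* Every minimal prime of $M/\mathfrak mM$ contains $R_{++}$, so $R_{te}M\subseteq\mathfrak mM$ for some $t$. Let $u=n+qe$ with $q$ large. Since $M$ is finitely generated and $R$ is standard,
$$M_u=R_{te}M_{u-te}\subseteq\mathfrak mM_u,$$
and so $M_u=0$. Multiplication by $(z_1\cdots z_r)^q$ embeds $M_n$ in $M_u$. Hence $M_n=0$, and (3) holds.

*The case $s>0$.* Since $|n|>|b|$, there is an $i$ with $n_i>b_i$. Put
$$M'=M/z_iM,\qquad b'=b+e_i.$$
Every prime in $X(M')$ belongs to $X(M)$ and contains $z_i$, so it is not minimal in $X(M)$. Hence $s(M')\le s-1$.

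Let $u\ge b'$ and $1\le j\le r$. Since $z_i$ is a nonzerodivisor on $M_{\ge b}$, there is a short exact sequence of complexes
$$0\to K(x_j;M)_{u-e_i}\xrightarrow{\ z_i\ }K(x_j;M)_u\to K(x_j;M')_u\to0 .$$
The first two complexes are exact, so the third is too. Thus $M'$ is exact from $b'$.

We have $n\ge b'$ and $|n|\ge|b|+s\ge|b'|+s(M')$. The induction hypothesis therefore gives (3) for $M'$ and $b'$. Lifted to $M$, it reads
$$M_n=z_iM_{n-e_i}+\sum_{j\,:\,n_j>b'_j}R_{e_j}M_{n-e_j}.$$
Every summand is contained in the right side of (3), which proves (3). ∎

## 4. Proof of Theorems A and B

For Theorem A, put $b=a(M)+e$. Then $M$ is exact from $b$ by Lemma 2. For Theorem B, $M$ is exact from $b$ by Lemma 1, applied for each $i$ with $f=x_i$ and $I=R_{++}$. In both cases the hypothesis on $\ell$ is $\ell\ge|b|+s(M)-1$.

We show by induction on $|n|$ that $M_n=N_n$ for all $n\ge b$ with $|n|\ge\ell$. The case $|n|=\ell$ is assumed. If $|n|>\ell$, then $|n|\ge|b|+s(M)$, so Proposition 3 applies. Each degree $n-e_i$ occurring in (3) satisfies $n-e_i\ge b$ and $|n-e_i|=|n|-1\ge\ell$. Therefore
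$$M_n=\sum_{i\,:\,n_i>b_i}R_{e_i}M_{n-e_i}=\sum_{i\,:\,n_i>b_i}R_{e_i}N_{n-e_i}\subseteq N_n. \qquad∎$$
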